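# THE FREQUENTIST RISK OF BAYES RULES WITH ARBITRARY PRIORS FOR GAUSSIAN AND NON-GAUSSIAN NOISE

Claude

*Autonomous unpublished manuscript*

We determine how large the risk of the posterior mean can be in nonparametric regression when the prior is only known to give mass $\exp(-n\varepsilon^2)$ to the $\varepsilon$-neighborhood of the regression function. If the error model is correct, the largest quadratic risk is of order $\varepsilon^{3/2}$, rather than $\varepsilon^2$. For normal errors this holds over all priors, and we find the exact constant, also when the variance is overstated. For non-Gaussian errors it holds over bounded priors, and an explicit criterion separates error models which give $\varepsilon^2$, $\varepsilon^{3/2}$ or no consistency.

On a Besov ball of smoothness $r$ the rate guaranteed by prior mass is $n^{-3r/(4r+2)}$. Every prior with enough mass can be degraded to this rate by an arbitrarily small contamination which does not depend on $n$. Under normal errors, priors with independent, even and unimodal wavelet coefficients suffer no loss.

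*Key words and phrases.* Bayes estimator, prior mass, exponential weights, misspecified error model, Besov spaces, wavelet shrinkage.

**1. Introduction.** Consider the regression model

$$Y_i=f(i/n)+Z_i,\qquad i=1,\dots,n, \tag{1.1}$$

with i.i.d. errors, and write $\|f\|_n^2=n^{-1}\sum_i f^2(i/n)$. A Bayesian estimator of $f$ requires two choices, a prior $\Pi$ and a model for the errors. Pensky [20] asked which choices give the posterior mean an optimal frequentist risk when the errors need not be normal. She treated priors with independent wavelet coefficients, going through combinations of normal, double-exponential and Student densities. Many other priors and empirical Bayes rules have been studied before and since (see, e.g., [1, 2, 3, 17, 21]), each by an argument designed for it.

The general theory of posterior contraction [12] uses two kinds of conditions. The first is the *prior mass condition*

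$$\Pi\{u:\|u-f\|_n\le\varepsilon\}\ge\exp(-n\varepsilon^2). \tag{1.2}$$

The second is a testing or entropy condition, which limits the mass placed on complicated functions. Together they give squared error of order $\varepsilon^2$. The second condition is often the obstacle, notably for heavy-tailed priors [2].

The second condition can be dropped if the Bayes rule is modified. One may average predictive densities over sample sizes [4, 19], or raise the likelihood to a power less than one [6, 13, 22]. For normal errors the latter amounts to overstating the variance. Doubling the variance gives the sharp oracle inequality of Leung and Barron [18] and Dalalyan and Tsybakov [8]; see [7] for other error distributions and [16] for random design. These bounds degenerate at the true likelihood: the constants in [6, 22] become infinite, and the inequality in [7] retains the posterior variance as a remainder. In the opposite direction, Barron, Schervish and Wasserman [5] showed that prior mass need not make a posterior for a density Hellinger consistent. To our knowledge, what (1.2) guarantees for the ordinary posterior mean in (1.1) has not been determined.

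This paper determines it. Let the errors be $N(0,\sigma^2)$, and let $\hat f$ be the posterior mean under any prior whatever. We prove that

$$E\|\hat f-f\|_n^2\le\Delta+\sqrt\sigma\,(2\Delta/3)^{3/4}, \tag{1.3}$$

where $\Delta\le(1+2\sigma^2)\varepsilon^2$ is the usual measure of prior mass, defined in (2.3). Neither the exponent nor the constant in the last term can be improved. Thus prior mass alone makes the Bayes rule converge at an explicit rate, but does not make it optimal.

The exponent is the same for non-Gaussian errors. Moreover, a correct error model lies exactly on the boundary between error models which achieve $\varepsilon^2$ for all bounded priors satisfying (1.2) and those which are inconsistent for some of them. Finally, we show that under normal errors the priors of [20] escape the loss, with no condition on their tails.

The proofs build on earlier ideas. The upper bounds start from the change of measure inequality used in [22] and, for normal errors, from Stein's identity as in [18]. What is new is the choice of the likelihoods with which the posterior is compared. The least favorable priors are random codes. They are versions of Derrida's random energy model [9] near its freezing point, and one step uses the truncation argument of Han and Verdú [15].

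Section 2 defines the estimators. Section 3 states the results, and Section 4 compares the models. All proofs are in Section 5.

**2. The Bayesian model.** Let $P$ be the true distribution of $Z_i$. The *error model* is a positive continuous density $\eta$, which need not be the density of $P$. Given a prior $\Pi$ on functions $u$, the Bayes rule and its risk are

$$\hat f=\frac{\int u\prod_i\eta(Y_i-u(i/n))\,d\Pi(u)}{\int\prod_i\eta(Y_i-u(i/n))\,d\Pi(u)},\qquad R_n(\Pi,f)=E\|\hat f-f\|_n^2. \tag{2.1}$$

Only the prior distribution of the vector $(u(i/n))_{i\le n}$ matters, and it may be specified through the discrete wavelet transform. In [20] the wavelet coefficients are independent, with distributions

$$\pi_j\tau_j\xi(\tau_jx)\,dx+(1-\pi_j)\delta_0, \tag{2.2}$$

where $\xi$ is an even unimodal density. For normal $\eta$, (2.1) then reduces to coefficientwise shrinkage. A nonnormal error model is applied in [20] to the wavelet coefficients, whereas here it is applied to the observations.

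When $\eta$ is the $N(0,\sigma_0^2)$ density, we measure prior mass by

$$\Delta=\Delta_n(\Pi,f)=-\frac{2\sigma_0^2}{n}\log\int\exp\Big(-\frac{n\|u-f\|_n^2}{2\sigma_0^2}\Big)\,d\Pi(u). \tag{2.3}$$

This equals the infimum over $Q$ of $\int\|u-f\|_n^2\,dQ+2\sigma_0^2n^{-1}\mathrm{KL}(Q,\Pi)$, the quantity which appears in [7, 8, 18]. Condition (1.2) implies $\Delta\le(1+2\sigma_0^2)\varepsilon^2$.

For a general error model put

$$g_h(z)=\frac{\eta(z-h)}{\eta(z)},\qquad\Lambda(h)=Eg_h(Z_1). \tag{2.4}$$

If $\eta$ is the density of $P$, we call the error model *correct*. In that case $\Lambda\equiv1$.

**3. Asymptotic optimality.**

3.1. *Assumptions.* The results for normal errors need no assumptions. For other errors we fix $B>0$ and use some of the following.

(A1) There is a function $\ell$ such that $|\log g_h(z)|\le|h|\ell(z)$ for $|h|\le B$, and $Ee^{t\ell(Z_1)}<\infty$ for all $t>0$.

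(A2) $-E\log g_h(Z_1)\le Ch^2$ for $|h|\le B$.

(A3) $P$ has a density $\mu$ which is bounded away from zero on compact sets.

For double-exponential, logistic and Student error models, including the Cauchy, $\ell$ is constant, so (A1) holds for every $P$. For a normal error model one can take $\ell(z)=(|z|+B)/\sigma_0^2$. If the error model is correct, then (A3) is automatic. Also (A2) then follows from (A1), since $-E\log g_h=E(g_h-1-\log g_h)$.

3.2. *Normal errors: the exact worst-case risk.* For $\sigma_0\ge\sigma$ define

$$\Psi(\Delta)=\begin{cases}\Delta, & \sigma_0^2\ge2\sigma^2,\\[2pt] \dfrac{\sigma_0^2}{2\sigma\sqrt{\sigma_0^2-\sigma^2}}\,\Delta, & \sigma^2<\sigma_0^2<2\sigma^2,\\[8pt] \Delta+\sqrt\sigma\,(2\Delta/3)^{3/4}, & \sigma_0=\sigma.\end{cases} \tag{3.1}$$

THEOREM 1. *Let the errors be $N(0,\sigma^2)$ and the error model be $N(0,\sigma_0^2)$, with $\sigma_0\ge\sigma$. For every $n$, $f$ and $\Pi$,*

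$$R_n(\Pi,f)\le\Psi(\Delta_n(\Pi,f)). \tag{3.2}$$

*If $\bar\Delta_n\to0$ and $n\bar\Delta_n/\log n\to\infty$, then for every $f$*

$$\sup\{R_n(\Pi,f):\Delta_n(\Pi,f)\le\bar\Delta_n\}=(1+o(1))\Psi(\bar\Delta_n). \tag{3.3}$$

The first line of (3.1) is the inequality of [8, 18]. In the second range, bounds for fractional posteriors [6, 22] give a factor of order $(\sigma_0^2-\sigma^2)^{-1}$. Theorem 1 replaces it by the optimal factor, which is of the order of its square root. The third line concerns the Bayes rule proper. The case $\sigma_0<\sigma$ is covered by Theorem 2(c).

REMARK 1. If $\sigma_0=\sigma$ and the prior is carried by a subspace of dimension $d$, as with a truncated wavelet series, the last term in (1.3) may be multiplied by $(d/n)^{1/4}$. Indeed, Lemma 2 below applies in that subspace, and the orthogonal component of $f$ adds the same amount to $R_n$ and to $\Delta$.

3.3. *Non-Gaussian errors and arbitrary error models.* Let $\mathcal R_n(\varepsilon)$ be the supremum of $R_n(\Pi,f)$ over priors which satisfy (1.2) and are carried by $\{u:\max_i|u(i/n)-f(i/n)|\le B\}$. It does not depend on $f$.

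THEOREM 2. *The following hold for all $n$ and $n^{-1/2}\le\varepsilon\le1$, with constants depending only on $P$, $\eta$ and $B$.*

(a) *Assume* (A1), (A2) *and $\Lambda(h)\le1-\lambda h^2$ for $|h|\le B$, where $\lambda>0$. Then $\mathcal R_n(\varepsilon)\asymp\varepsilon^2$.*

(b) *Assume* (A1)–(A3) *and $\Lambda(h)\le1$ for $|h|\le B$. Then $\mathcal R_n(\varepsilon)\le C\varepsilon^{3/2}$. If also $\Lambda(h_0)=1$ for some $0<|h_0|\le B$, then $\mathcal R_n(\varepsilon)\asymp\varepsilon^{3/2}$.*

(c) *If $1<\Lambda(h_0)\le\infty$ for some $|h_0|\le B$, then $\mathcal R_n(\varepsilon)\asymp1$.*

Part (b) is the main assertion. Part (a) is a variant of known results under the central condition [13], and (c) is related to the inconsistency found in [14]. Their short proofs are included so that the three cases can be compared.

COROLLARY 1. *For every correct error model satisfying* (A1), *$\mathcal R_n(\varepsilon)\asymp\varepsilon^{3/2}$.*

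COROLLARY 2. *Let $P$ be symmetric, with a density which is bounded above and away from zero near the origin. A double-exponential error model with a sufficiently large scale falls under* (a). *If $Ee^{tZ_1}=\infty$ for all $t\ne0$, every normal error model falls under* (c).

REMARK 2. The bound $B$ cannot be dropped in general. Take Cauchy errors and the correct model, and give mass $1/2$ each to $f$ and to $f$ raised by $t$ at one design point. The risk is at least $t^2P(Z_1\ge t/2)/(4n)$, which is unbounded in $t$.

3.4. *Optimality in Besov spaces.* Let $\mathcal B=B^r_{p,q}(A)$ be a Besov ball on $[0,1]$, with $1\le p,q\le\infty$ and $r>1/p$. Put $\varepsilon_n=n^{-r/(2r+1)}$, so that $\varepsilon_n^2$ is the minimax rate under normal errors [10]. Say that a prior, not depending on $n$, has *enough mass* on $\mathcal B$ if, for some $C\ge1$, (1.2) holds with $\varepsilon=C\varepsilon_n$ for all $f\in\mathcal B$ and all large $n$.

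Such priors exist. The ball is uniformly bounded and its uniform entropy at scale $t$ is $O(t^{-1/r})$ [11]. Hence one can mix the uniform distributions on minimal $2^{-k}$-nets with weights proportional to $k^{-2}$.

THEOREM 3. *Let the error model be correct and let $\Pi_0$ have enough mass on $\mathcal B$. Assume either that the errors are normal, or that* (A1) *holds for every $B$ and $\Pi_0$ is carried by a uniformly bounded set of functions. Then*

$$\sup_{f\in\mathcal B}R_n(\Pi_0,f)=O(n^{-3r/(4r+2)}). \tag{3.4}$$

*For every $\alpha\in(0,1)$ there is a prior $\Pi_1$, carried by a uniformly bounded set and not depending on $n$, such that $\Pi=(1-\alpha)\Pi_0+\alpha\Pi_1$ has enough mass on $\mathcal B$ and*

$$\sup_{f\in\mathcal B}R_n(\Pi,f)\asymp n^{-3r/(4r+2)},\qquad n\to\infty. \tag{3.5}$$

The lower bound in (3.5) holds at every large sample size, and it holds even if the Bayes rule for $\Pi_0$ is minimax. So averaging over an additional model of arbitrarily small prior probability can cost a power of $n$. Theorem 3 identifies this power.

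3.5. *Priors with independent coefficients.* We now return to the priors used in wavelet shrinkage.

THEOREM 4. *Let the errors be $N(0,\sigma^2)$ and the error model be correct. Suppose that under $\Pi$ the coordinates of $(u(i/n))_{i\le n}$ in some orthonormal basis are independent. The constants below are absolute.*

(a) *If each coordinate has an even unimodal distribution, possibly with an atom at zero, then $R_n(\Pi,f)\le C\Delta$ for all $f$.*

(b) *Without this restriction, $R_n(\Pi,f)\le C\Delta\sqrt{\log(e+\sigma^2/\Delta)}$. For every $n$, $f$ and $0<\bar\Delta\le\sigma^2$, some prior with independent coordinates has $\Delta\le\bar\Delta$ and risk at least $c\bar\Delta\sqrt{\log(e+\sigma^2/\bar\Delta)}$.*

Part (a) covers every prior (2.2), whatever the weights, scales and tails. For these priors an upper bound on the risk requires only the calculation of $\Delta$.

**4. Discussion.**

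4.1. *Origin of the exponent.* For normal errors the exponent comes from two inequalities, both contained in Lemma 2. Take $\sigma=\sigma_0=1$, and let $S_n$ be the expected posterior mean of $\|u-f\|_n^2$. Then, for small $\Delta$,

$$S_n\le C\sqrt\Delta,\qquad R_n\le\sqrt{\Delta S_n}.$$

Informally, the first says that the posterior can spread only as far as an increase in the noise variance can go undetected. The second says that most of this spread cancels on averaging. The cancellation is weakest when the prior has exponentially many atoms on a sphere around $f$, in a number just small enough that individual atoms begin to receive visible posterior weight. For these priors both inequalities are of the right order.

4.2. *Summary of the models.* Table 1 lists the largest risk compatible with a given prior mass. The first three entries are asymptotically exact, and the others are orders of magnitude.

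TABLE 1. *Largest risk of the posterior mean*

| Errors | Error model | Priors | Risk |
|---|---|---|---|
| normal | $\sigma_0^2\ge2\sigma^2$ | all | $\Delta$ |
| normal | $\sigma^2<\sigma_0^2<2\sigma^2$ | all | $\sigma_0^2\Delta/(2\sigma\sqrt{\sigma_0^2-\sigma^2})$ |
| normal | correct | all | $\sqrt\sigma(2\Delta/3)^{3/4}$ |
| normal | correct | independent | $\Delta\sqrt{\log(1/\Delta)}$ |
| normal | correct | independent, even, unimodal | $O(\Delta)$ |
| general | $\Lambda(h)\le1-\lambda h^2$ | bounded | $\varepsilon^2$ |
| general | $\Lambda\le1$, equality at some $h\ne0$ | bounded | $\varepsilon^{3/2}$ |
| general | $\Lambda>1$ somewhere | bounded | $1$ |

For the normal error model with a normal prior and $p<2$, the analysis in [20] requires $\sigma_0^2>2\sigma^2$. Under normal errors, Theorems 1 and 4 show that a risk of order $\Delta$ needs only $\sigma_0>\sigma$ for an arbitrary prior, and that $\sigma_0=\sigma$ suffices for the priors (2.2). Corollary 2 gives a reason, independent of the prior, to prefer double-exponential error models when the noise may have heavy tails.

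Two questions are not settled here. Exact constants are obtained only for normal errors. Also, if $\Lambda(h)<1$ for all $0<|h|\le B$ but the condition in Theorem 2(a) fails, we know only that, under (A1)–(A3), $\mathcal R_n(\varepsilon)$ lies between multiples of $\varepsilon^2$ and $\varepsilon^{3/2}$.

**5. Proofs.** The letters $c$ and $C$ denote positive constants which may change from line to line. We regard $\Pi$ as the distribution of the vector $h$ with coordinates $h_i=u(i/n)-f(i/n)$. Put

$$L(h)=\prod_ig_{h_i}(Z_i),\qquad F=\int L\,d\Pi,$$

and write $\langle\cdot\rangle$ for the average with respect to the posterior $L\,d\Pi/F$. Then $nR_n=E|\langle h\rangle|^2$.

LEMMA 1. *Suppose that $\log F$ is integrable. If $\tilde L(h)=\tilde L(h,Z)>0$ and $E\tilde L(h)\le1$ for every $h$, then*

$$E\langle\log(\tilde L/L)\rangle\le-E\log F. \tag{5.1}$$

PROOF. By Jensen's inequality, $\langle\log(\tilde L/L)\rangle\le\log\int\tilde L\,d\Pi-\log F$. By the same inequality, the first term on the right has nonpositive expectation. □

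For normal errors put $\theta=h/\sigma$ and $\beta=\sigma^2/\sigma_0^2$, and rescale $Z$ to have unit variance. Then $L=\exp\{\beta(Z\cdot\theta-|\theta|^2/2)\}$. For $s\ge0$ and $0\le y<1$ define

$$H(s,y)=\tfrac12\beta s^2-\beta sy-\tfrac12\log(1-y^2).$$

With $x=\beta s-y$ this can be written as

$$H(s,y)=\tfrac12x^2+\tfrac12\beta(1-\beta)s^2+\sum_{j\ge2}\frac{y^{2j}}{2j}. \tag{5.2}$$

LEMMA 2. *Let $Z\sim N(0,I_d)$ and $0<\beta\le1$, and let $Q$ be any prior for $\theta\in\mathbb R^d$. Put*

$$\kappa=-\log\int e^{-\beta|\theta|^2/2}\,dQ,\qquad M=E|\langle\theta\rangle|^2,\qquad S=E\langle|\theta|^2\rangle.$$

*Then $S<\infty$ and*

$$E\langle Z\cdot\theta\rangle=\beta(S-M). \tag{5.3}$$

*Moreover, there are $s\ge0$ and $0\le y<1$, with $x=\beta s-y\ge0$, such that*

$$S=ds^2,\qquad M=dsx/\beta,\qquad H(s,y)\le\kappa/d. \tag{5.4}$$

PROOF. Choose $T$ with $Q(|\theta|\le T)>0$. Jensen's inequality gives

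$$\tfrac12\beta\langle|Z-\theta|^2\rangle\le\log\langle e^{\beta|Z-\theta|^2/2}\rangle\le\tfrac12\beta(|Z|+T)^2-\log Q(|\theta|\le T).$$

Thus $\langle|\theta|^2\rangle$ grows at most quadratically in $Z$. The Jacobian of $Z\mapsto\langle\theta\rangle$ is $\beta$ times the posterior covariance matrix, so Gaussian integration by parts yields (5.3).

Let $\bar\theta$ be the mean of the probability measure proportional to $e^{-\beta|\theta|^2/2}dQ$. Then $-\kappa+\beta Z\cdot\bar\theta\le\log F\le\beta|Z|^2/2$. Hence $\log F$ is integrable and $-E\log F\le\kappa$.

If $S=0$, take $s=y=0$. Otherwise define $s$ and $y$ by $S=ds^2$ and $E\langle Z\cdot\theta\rangle=dsy$. By (5.3) and the Cauchy–Schwarz inequality, $0\le y\le1$. Also $M=dsx/\beta$, so $x\ge0$.

Apply Lemma 1 with $\tilde L$ equal to the likelihood ratio of $N((y/s)\theta,vI_d)$ to $N(0,I_d)$, where $v>0$. We have $E\langle|Z-(y/s)\theta|^2\rangle=d(1-y^2)$ and $E\langle\log L\rangle=d\beta(sy-s^2/2)$. Therefore

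$$-\frac12\log v-\frac{1-y^2}{2v}+\frac12-\beta sy+\frac{\beta s^2}2\le\frac\kappa d.$$

Letting $v\to0$ rules out $y=1$. The choice $v=1-y^2$ gives (5.4). □

PROOF OF THEOREM 1. *Upper bound.* Apply Lemma 2 with $d=n$. Here $R_n=\sigma^2sx/\beta$ and $k:=\kappa/n=\beta\Delta/(2\sigma^2)$.

If $\beta\le1/2$, then $k\ge\beta s^2/2-\beta sy\ge sx/2$. If $1/2<\beta<1$, then (5.2) gives $k\ge\sqrt{\beta(1-\beta)}\,sx$. These are the first two cases of (3.2).

If $\beta=1$, then $s=x+y$ and $x^2/2+y^4/4\le k$. Under this constraint $x^2\le2k$, and $xy$ is largest when $x^2=y^4=4k/3$. Hence

$$sx\le2k+(4k/3)^{3/4}, \tag{5.5}$$

which is the third case.

*Lower bound.* For $\beta\le1/2$, a point mass at distance $\sqrt{\bar\Delta_n}$ from $f$ attains the bound. Let $1/2<\beta\le1$, and put $k=\beta\bar\Delta_n/(2\sigma^2)$ and $K=nk$. Fix $\delta\in(0,1)$ and write $k'=(1-\delta)k$. Choose the parameters by

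$$x^2=\beta(1-\beta)s^2=k'\quad\text{if }\beta<1,\qquad\qquad x^2=y^4=4k'/3\quad\text{if }\beta=1,$$

with $x=\beta s-y$. In both cases $y>0$, $s\to0$, $y\to0$, $x\asymp\sqrt k$ and $sy=O(\sqrt k)$. Furthermore,

$$H(s,y)=(1-\delta+o(1))k,\qquad\sigma^2sx/\beta\ge(1-\delta-o(1))\Psi(\bar\Delta_n). \tag{5.6}$$

Draw $m=\lceil2n(\log n)(1-y^2)^{-n/2}\rceil$ points $\theta_j$ independently and uniformly from the sphere of radius $s\sqrt n$. Let $Q$ give mass $e^{-K}$ to the origin and spread the rest equally over these points. Then $\kappa\le K$ for every draw. Until the end of this proof, probabilities include the draw.

Let $U$ be the largest cosine of the angle between $Z$ and one of the $\theta_j$. It is independent of $|Z|$. For $n\ge3$, a single cosine has density $c_n(1-t^2)^{(n-3)/2}$ with $c_n\ge1/2$, and its square is $\mathrm{Beta}(1/2,(n-1)/2)$. Hence its probability of exceeding $t\in[0,1)$ lies between $(1-t^2)^{n/2}/(2n)$ and $(1-t^2)^{(n-1)/2}$. For large $n$ it follows that

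$$P(U<y)\le1/n,\qquad P\big(U>\sqrt{y^2+8n^{-1}\log n}\big)\le1/n.$$

In particular, $EU_+\le y+3\sqrt{(\log n)/n}$.

With probability at least $1-2/n$ we have both $U\ge y$ and $|Z|\ge\sqrt n-2\sqrt{\log n}$. On this event, retaining only the largest term,

$$\log\Big(m^{-1}\sum_jL(\theta_j)\Big)\ge-nH(s,y)-2sy\sqrt{n\log n}-O(\log n)\ge-(1-\delta/2)K.$$

The last step uses (5.6) and $K/\log n\to\infty$. Consequently the posterior weight $W$ of the sphere satisfies $E(1-W)\le3/n$ for large $n$.

Since $\langle Z\cdot\theta\rangle\le s\sqrt n\,|Z|U_+$, identity (5.3), averaged over the draw, gives

$$EM\ge ns^2EW-\beta^{-1}nsEU_+\ge nsx/\beta-O\big(s^2+s\sqrt{n\log n}\big).$$

The remainder is $o(nsx)$, because $nsx\asymp s\sqrt{nK}$. Some draw does at least as well as the average. Now use (5.6) and let $\delta\to0$. □

Two more lemmas are needed for Theorem 2. The first supplies functions which detect the mean and the second moment of a random shift.

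LEMMA 3. *Under* (A3) *there are functions $\phi_1,\phi_2$, bounded by one, such that $a_l(h)=E[g_h(Z_1)\phi_l(Z_1)]$ satisfy, for $|h|\le B$ and some $b>0$,*

$$a_1(0)-a_1(h)\ge ch^2,\qquad|a_2(h)-a_2(0)-bh|\le Ch^2. \tag{5.7}$$

PROOF. Choose $t\in(0,1/B]$ with $\hat\eta(t)=\int e^{itz}\eta(z)\,dz\ne0$. Let $\zeta$ be smooth, compactly supported and equal to one near zero. By dominated convergence, as $T\to\infty$,

$$A_T(h)=\int\eta(z)e^{it(z+h)}\zeta((z+h)/T)\,dz\longrightarrow\hat\eta(t)e^{ith}$$

uniformly on $[-B,B]$, together with the first two derivatives.

Choose a complex number $\omega_T$ of modulus one such that $\omega_TA_T'(0)$ is a positive multiple of $i$. Then $\omega_TA_T\to|\hat\eta(t)|e^{ith}$ in the same sense. For large fixed $T$, the real part of $\omega_TA_T$ has zero derivative at the origin and a strictly negative second derivative on $[-B,B]$. The imaginary part has a positive derivative at the origin.

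Take $\phi_1+i\phi_2$ to be a small positive multiple of $\omega_Te^{itz}\zeta(z/T)\eta(z)/\mu(z)$. This function is bounded by (A3), and $a_1+ia_2$ is the same multiple of $\omega_TA_T$. □

LEMMA 4. *Assume* (A1) *and* (A3), *and let $\Lambda(h_0)=1$ with $0<|h_0|\le B$. For all integers $1\le N\le n$ there is a prior $Q$ on $\{0,h_0\}^n$ such that*

$$Q(\{0\})\ge2^{-N},\qquad E|\langle h\rangle|^2\ge cN^{3/4}n^{1/4}. \tag{5.8}$$

PROOF. It suffices to construct, for every $d\ge1$, a prior on $\{0,h_0\}^d$ with mass at least $1/2$ at zero and $E|\langle h\rangle|^2\ge cd^{1/4}$. One then uses independent copies on $N$ blocks of size $\lfloor n/N\rfloor$, and sets the remaining coordinates to zero. For bounded $d$, equal masses at zero and at one other point suffice. So let $d$ be large.

Write $g=g_{h_0}$, and put $I=E[g\log g]$, $V=E[g\log^2g]$ and $\chi=E(g-1)^2$. These are finite by (A1). They are positive because $g=1$ a.s. would, by (A3), make $\eta$ periodic. Choose $a>0$ with $e^{a^2\chi}\le1.01$, and set

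$$w=a/\sqrt d,\qquad s=\sqrt{dwV},\qquad k_0=\lceil d/2\rceil,$$

$$k_1=k_0+\lceil50s/(wI)\rceil,\qquad m=\lceil e^{k_0wI+20s}\rceil.$$

Then $s\asymp d^{1/4}$ and $k_1-k_0\asymp d^{3/4}$, so $k_1\le d$.

Let $b_{ji}$, $j\le m$, $i\le d$, be independent Bernoulli$(w)$ variables. For now expectations include them. Define

$$L_{jk}=\prod_{i\le k}g(Z_i)^{b_{ji}},\qquad A_k=\frac1m\sum_jL_{jk},\qquad\Gamma_k=-E\log\frac{1+A_k}2.$$

We have $EL_{jk}=1$. Under the probability measure with density $L_{jk}$, the variable $\log L_{jk}$ is a sum of $k$ independent terms, with total mean $kwI$ and total variance at most $s^2$. Chebyshev's inequality gives

$$E\big[L_{jk};\,|\log L_{jk}-kwI|\ge10s\big]\le0.01. \tag{5.9}$$

*The value at $k_0$.* Given $Z$, the $L_{jk_0}$ are i.i.d. with mean $\bar L=\prod_{i\le k_0}(1-w+wg(Z_i))$, and

$$E(\bar L-1)^2=(1+w^2\chi)^{k_0}-1\le0.01.$$

Split $L_{jk_0}$ at $T=e^{k_0wI+10s}$. Use (5.9) for the upper part and the conditional variance for the lower part. This gives $E|A_{k_0}-\bar L|\le0.02+\sqrt{T/m}$. Hence, for large $d$,

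$$\Gamma_{k_0}\le E|A_{k_0}-1|\le0.2.$$

*The value at $k_1$.* Let $A'$ be $A_{k_1}$ with the terms $L_{jk_1}>T'=e^{k_1wI-10s}$ removed. By (5.9), $EA'\le0.01$. By Markov's inequality, $P(A'\ne A_{k_1})\le m/T'\le2e^{-20s}$. Since $\log(1+t)\le\min(t,\sqrt t)$, the Cauchy–Schwarz inequality yields

$$\Gamma_{k_1}\ge\log2-0.01-\sqrt2e^{-10s}\ge0.6.$$

It follows that $\Gamma_k-\Gamma_{k-1}\ge cd^{-3/4}$ for some $k\in(k_0,k_1]$. For this $k$, let the prior give mass $1/2$ to zero and mass $1/(2m)$ to each vector $h_0(b_{j1},\dots,b_{jk},0,\dots,0)$. Let $\nu_i$ be the posterior probability that $h_i=h_0$, computed without the $i$th observation. It is independent of $Z_i$, and

$$\frac{1+A_k}{1+A_{k-1}}=1-\nu_k+\nu_kg(Z_k).$$

The function $\psi(\nu)=-E\log(1-\nu+\nu g)$ satisfies $\psi(\nu)\le C\nu^2$ on $[0,1]$. For $\nu\le1/2$ this follows from

$$\log(1+t)\ge t-t^2,\qquad t\ge-1/2. \tag{5.10}$$

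For $\nu>1/2$ it follows from convexity, which gives $\psi(\nu)\le\nu\psi(1)$. Therefore $E\nu_k^2\ge cd^{-3/4}$. By symmetry of the first $k$ coordinates, the same bound holds for every $\nu_i$, $i\le k$. Finally,

$$|\langle h_i\rangle|=\frac{|h_0|\nu_ig(Z_i)}{1-\nu_i+\nu_ig(Z_i)}\ge|h_0|\nu_i\min(1,g(Z_i)).$$

Thus $E|\langle h\rangle|^2\ge ckd^{-3/4}\ge cd^{1/4}$. Fix values of the $b_{ji}$ which do at least as well as this average. □

PROOF OF THEOREM 2. Under (A1), $\log F$ is integrable. Restrict the integral defining $F$ to the ball in (1.2), and use Jensen's inequality and (A2). This gives

$$-E\log F\le Cn\varepsilon^2. \tag{5.11}$$

Write $S=\sum_iE\langle h_i^2\rangle$.

*Part* (a). Use $\tilde L=L/\prod_i\Lambda(h_i)$ in Lemma 1. Then $\lambda S\le Cn\varepsilon^2$, and $nR_n\le S$. The point mass at $f+\min(\varepsilon,B)$ gives the lower bound.

*Part* (b). The lower bound is Lemma 4 with $N=\lfloor n\varepsilon^2\rfloor$. We prove the upper bound in three steps.

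*Step 1: the spread of the posterior.* For $0<\delta\le1/2$ take

$$\tilde L=L\prod_i\frac{1+\delta\phi_1(Z_i)}{1+\delta a_1(h_i)}.$$

Since $|a_1|\le\Lambda\le1$, we have $\tilde L>0$ and $E\tilde L\le1$. By (5.10), the logarithm of the $i$th factor is at least $\delta\phi_1(Z_i)-\delta^2-\delta a_1(h_i)$. Also $E\phi_1(Z_i)=a_1(0)$. Lemma 1, (5.7) and (5.11) give $c\delta S-n\delta^2\le Cn\varepsilon^2$. With $\delta=\varepsilon/2$,

$$S\le Cn\varepsilon. \tag{5.12}$$

*Step 2: prediction of an omitted observation.* Let $\nu_i$ now denote the posterior distribution of $h_i$ computed without the $i$th observation. It is independent of $Z_i$. Put

$$\bar h_i=\int h\,d\nu_i,\quad v_i=\int h^2\,d\nu_i,\quad G_i(z)=\int g_h(z)\,d\nu_i(h),\quad\chi_i=\int(1/G_i-1)\,dP.$$

The full posterior distribution of $h_i$ is $g_h(Z_i)\,d\nu_i(h)/G_i(Z_i)$. By (A1),

$$e^{-B\ell}\le g_h,\,G_i\le e^{B\ell},\qquad|g_h-1|\le|h|\ell e^{B\ell}. \tag{5.13}$$

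Hence $\langle h_i^2\rangle\ge e^{-2B\ell(Z_i)}v_i$. Independence and (5.12) give $\sum_iEv_i\le Cn\varepsilon$.

Now take $\tilde L=\prod_i\{(1-\delta)g_{h_i}(Z_i)+\delta\}$ with $0<\delta\le1/2$. Again $E\tilde L\le1$. The $i$th factor of $\tilde L/L$ is $1+\delta(1/g_{h_i}-1)$. Evaluating all functions at $Z_i$, we have

$$\langle1/g_{h_i}-1\rangle=1/G_i-1,\qquad\langle(1/g_{h_i}-1)^2\rangle=\frac1{G_i}\int\frac{(1-g_h)^2}{g_h}\,d\nu_i\le\ell^2e^{4B\ell}v_i.$$

Lemma 1, (5.10) and (5.11) yield $\delta\sum_iE\chi_i-C\delta^2n\varepsilon\le Cn\varepsilon^2$. With $\delta=\sqrt\varepsilon/2$,

$$\sum_iE\chi_i\le Cn\varepsilon^{3/2}. \tag{5.14}$$

*Step 3: from prediction to the posterior mean.* Since $\int G_i\,dP\le1$,

$$\chi_i=\int\frac{(G_i-1)^2}{G_i}\,dP+1-\int G_i\,dP\ge\Big(\int|G_i-1|\,dP\Big)^2.$$

Therefore, for $l=1,2$,

$$\Big|\int(a_l(h)-a_l(0))\,d\nu_i\Big|=\Big|\int(G_i-1)\phi_l\,dP\Big|\le\sqrt{\chi_i}.$$

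By (5.7), the case $l=1$ gives $v_i\le C\sqrt{\chi_i}$. The case $l=2$ then gives $|\bar h_i|\le C\sqrt{\chi_i}$. Finally, by (5.13),

$$|\langle h_i\rangle|=\frac{|\bar h_i+\int h(g_h-1)\,d\nu_i|}{G_i}\le e^{B\ell}|\bar h_i|+\ell e^{2B\ell}v_i.$$

Independence and (A1) give $E\langle h_i\rangle^2\le CE\chi_i$, and (5.14) completes the proof of (b).

*Part* (c). The risk is at most $B^2$. Let $g=g_{h_0}(Z_1)$. As $w\downarrow0$, the quantity $w^{-1}\log(1-w+wg)$ increases to $g-1$. Hence $E\log(1-w+wg)>0$ for some $w\in(0,1)$.

Give mass $1/2$ to $h=0$, and mass $1/2$ to the product of $n$ copies of $(1-w)\delta_0+w\delta_{h_0}$. This prior satisfies (1.2). By the law of large numbers, the posterior weight of the second component tends to one. By bounded convergence,

$$R_n\to h_0^2E\Big(\frac{wg}{1-w+wg}\Big)^2>0.$$

Since $R_n>0$ for each $n$, the assertion follows. □

PROOF OF COROLLARIES 1 AND 2. Corollary 1 is part (b) with $\Lambda\equiv1$.

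For a double-exponential model with scale $b\ge B$ we have $\log g_h=D_h/b$, where $D_h=|Z_1|-|Z_1-h|$ and $|D_h|\le|h|$. By symmetry, $-ED_h=\int_0^{|h|}P(|Z_1|\le t)\,dt\asymp h^2$ on $[-B,B]$. This proves (A2) and gives $\Lambda(h)\le1-ch^2/b+h^2/b^2$, with $c$ independent of $b$. So (a) applies for large $b$.

For a normal model, $\Lambda(h)=e^{-h^2/(2\sigma_0^2)}Ee^{hZ_1/\sigma_0^2}$, which is infinite under the stated condition. □

PROOF OF THEOREM 3. The bound (3.4) follows from Theorem 1 or Corollary 1. Any prior which dominates $(1-\alpha)\Pi_0$ also has enough mass on $\mathcal B$. It remains to construct $\Pi_1$ and prove the lower bound.

Let $m=\lceil n^{1/(2r+1)}\rceil$. Let $0\le\varphi\le1$ be smooth, supported in $(0,1)$ and equal to one on $[1/3,2/3]$. For a small fixed $a\in(0,1]$, the ball $\mathcal B$ contains all the functions

$$f_\omega(x)=am^{-r}\sum_{k=1}^m\omega_k\varphi(mx-k+1),\qquad\omega\in\{0,1\}^m.$$

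Let $p_\omega$ be the density of the data under $f_\omega$.

Put $\rho(h)=\int\sqrt{\eta(z)\eta(z-h)}\,dz$. For $t\in(0,1]$ with $\hat\eta(t)\ne0$,

$$|\hat\eta(t)|\,|e^{ith}-1|\le\int|\eta(z-h)-\eta(z)|\,dz\le\sqrt{8(1-\rho(h))}.$$

Thus $\rho(h)\le e^{-ch^2}$ for $|h|\le1$. Since $nm^{-2r-1}\ge c$, for large $n$ each coordinate in which $\omega$ and $\omega'$ differ contributes a factor at most $\rho_0<1$ to $\int\sqrt{p_\omega p_{\omega'}}$.

Define $\gamma$ by $(1+\rho_0)/2=e^{-16\gamma}$. For every subprobability density $q$, the Cauchy–Schwarz inequality gives

$$2^{-m}\sum_\omega\int\sqrt{qp_\omega}\le\Big(4^{-m}\sum_{\omega,\omega'}\int\sqrt{p_\omega p_{\omega'}}\Big)^{1/2}\le e^{-8\gamma m}. \tag{5.15}$$

For each large $n$ choose $\omega^{(n)}$ uniformly, independently over $n$, and put $f_n=f_{\omega^{(n)}}$. Let $Q_n$ be the prior of Lemma 4 with $h_0=1$ and $N=\lfloor\gamma m\rfloor$. Let $\Pi^{(n)}$ be the distribution of $f_n+h$, where $h\sim Q_n$ is extended to a step function. Define

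$$\Pi_1=\sum_n\pi_n\Pi^{(n)},\qquad\pi_n\propto n^{-2}.$$

At sample size $n$ and true function $f_n$, write $F=F_1+F_2$. Here $F_1$ comes from $\alpha\pi_n\Pi^{(n)}$, and $F_2$ comes from the rest of $\Pi$. The rest does not depend on $\omega^{(n)}$. By (5.15), the average of $E\sqrt{F_2}$ over the random choices is therefore at most $e^{-8\gamma m}$. Markov's inequality and the Borel–Cantelli lemma allow us to fix the choices so that $E\sqrt{F_2}\le e^{-4\gamma m}$ for all large $n$. The event $\Omega_n=\{F_2\le e^{-4\gamma m}\}$ then has probability at least $1-e^{-2\gamma m}$.

The atom of $Q_n$ at zero ensures that $F_1\ge\alpha\pi_n2^{-N}\ge e^{-2\gamma m}$ for large $n$. So on $\Omega_n$ the weight $W=F_1/F$ satisfies $1-W\le e^{-2\gamma m}$.

Write $\langle h\rangle=W\hat h_1+(1-W)\hat h_2$, where $\hat h_1$ and $\hat h_2$ are the posterior means under the two normalized components. We have $|\hat h_1|^2\le n$. The second component dominates $(1-\alpha)\Pi_0$, so Theorem 1 or boundedness gives $E|\hat h_2|^2\le Cn$. Restricting to $\Omega_n$ and using (5.8),

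$$nR_n(\Pi,f_n)\ge\tfrac18\big(E|\hat h_1|^2-ne^{-2\gamma m}\big)-Cne^{-4\gamma m}\ge cm^{3/4}n^{1/4}.$$

This is the lower bound in (3.5). □

PROOF OF THEOREM 4. Take $\sigma=1$. In the given basis the noise is standard normal and the posterior is a product. Hence $nR_n=\sum_iM_i$ and $\kappa=n\Delta/2=\sum_i\kappa_i$, where $M_i$ and $\kappa_i$ are the one-dimensional quantities of Lemma 2.

We first consider one coordinate and drop its index. By (5.5), $M\le C\kappa$ whenever $\kappa$ exceeds a small absolute constant. If $\kappa=0$, then $M=0$. So assume that $\kappa$ is small and positive. Since $1-e^{-t^2/2}\ge\min(t^2,1)/3$, the prior expectation of the minimum of one and the squared distance to the true value is at most $3\kappa$.

*Part* (a). Let $\theta_0$ be the true coefficient and $Q$ the prior of the coefficient itself. At least half of $Q$ lies at distance at least $|\theta_0|$ from $\theta_0$. Hence $\theta_0^2\le6\kappa$, and then $\int\min(\theta^2,1)\,dQ\le18\kappa$.

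An even unimodal distribution is a mixture of uniform distributions on intervals $[-a,a]$, $a\ge0$. Write $Q=Q_1+Q_2$ according as $a\le1$ or $a>1$. Then $\int\theta^2\,dQ_1\le18\kappa$, and $Q_2$ has mass at most $w=54\kappa$. Put

$$F_l(x)=\int\cosh(x\theta)e^{-\theta^2/2}\,dQ_l.$$

The posterior mean at the observation $x$ is the odd function $\hat\theta(x)=(F_1'+F_2')/(F_1+F_2)$.

Let $x>0$, and let $\phi$ be the standard normal density. We have $F_1\ge1/2$ and $0\le F_1'\le18\kappa xe^x$. The function $\phi F_2=\phi*Q_2$ is even, is nonincreasing on $(0,\infty)$ and has integral at most $w$. Therefore $0\le F_2'\le xF_2$ and $2x\phi F_2\le w$. Consequently,

$$0\le\hat\theta(x)\le36\kappa xe^x+\min\{x,\,w/\phi(x)\}.$$

Let $x_0>2$ solve $x_0\phi(x_0)=w$. Then $|\theta_0|x_0\le C$. Since $\phi(x-\theta_0)\le\phi(x)e^{|\theta_0x|}$,

$$M\le2\theta_0^2+C\kappa^2+Cw^2\int_0^{x_0}\frac{dx}{\phi(x)}+C\int_{x_0}^\infty x^2\phi(x)e^{|\theta_0|x}\,dx.$$

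The first integral is at most $C/(x_0\phi(x_0))=C/w$. The second is at most $Cx_0\phi(x_0)=Cw$. Thus $M\le C\kappa$, and summation proves (a).

*Part* (b). Center the prior $Q$ at the true value, so that $\int\min(\theta^2,1)\,dQ\le3\kappa$. Put $\delta=\sqrt{6\kappa}$ and $T=8\sqrt{\log(1/\kappa)}$. Then $Q(|\theta|\le\delta)\ge1/2$, so $F(z)\ge ce^{-\delta|z|}$. Also $\delta T\le C$. We split $S=E\langle\theta^2\rangle$ into three parts.

For $|\theta|\le T$ we have $E[L(\theta)/F(Z)]=E[1/F(Z+\theta)]\le C$. This part is at most $C\int_{|\theta|\le T}\theta^2\,dQ\le CT^2\kappa$.

For $|\theta|>\max(T,4|Z|)$ we have $\theta^2L(\theta)\le\theta^2e^{-\theta^2/4}\le2$. This part is at most $2Q(|\theta|>T)E[1/F]\le C\kappa$.

For $T<|\theta|\le4|Z|$ the contribution is at most $16E[Z^2;|Z|>T/4]\le Ce^{-T^2/64}=C\kappa$.

Hence $S\le C\kappa\log(1/\kappa)$. By (5.2) and (5.4), $M^2\le2\kappa S$. Restoring the indices, we have $M_i\le C\kappa_i\sqrt{\log(e+1/\kappa_i)}$ for every coordinate. Jensen's inequality with weights $\kappa_i/\kappa$ gives

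$$\sum_iM_i\le C\kappa\sqrt{\log(e+n/\kappa)},$$

which is the upper bound.

For the lower bound put $w=\bar\Delta/4$ and $t=\sqrt{2\log(1/w)}$. Give each centered coordinate the prior $(1-w)\delta_0+w\delta_t$. Then $\Delta\le-2\log(1-w)\le\bar\Delta$. If $Z_i\ge t$, the posterior probability of $t$ is at least $1/2$. Therefore $M_i\ge t^2P(Z_i\ge t)/4\ge cwt$, as required. □
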